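\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\up}{{\rm up}}
\begin{document}

\title{Homogeneous Congested Traffic at Unstable Densities:\\
An Exact, Inflow-Dependent Phase Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the phase diagram of congested traffic states, the density upstream of a bottleneck decides whether a queue is homogeneous or oscillates. We show that this density is not sufficient, and derive the missing condition for the generic second-order traffic models. It reads $1/m+1/k>2/c$. Here, $m$ is the rate at which vehicles join the queue, $k$ the slope of the equilibrium speed-spacing relation, and $c$ the sensitivity to speed differences. Under explicit conditions on the upstream front and the bottleneck, we prove that small perturbations of the full nonlinear problem die out uniformly over the whole, ever growing queue. This holds even if its density is linearly unstable. If the inequality is reversed, the front is linearly unstable or does not exist. For a model with a triangular fundamental diagram, we verify the conditions up to the threshold and obtain the phase boundary in closed form. It depends on the inflow and lies between the two vertical lines used so far.
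\end{abstract}

\section{Freeway Traffic: Growing Queues and the Limits of the Instability Diagram}

\subsection{When is congested traffic homogeneous?}

Helbing {\em et al.} \cite{source,HHT} classify congestion at a bottleneck by the upstream flow $Q_\up$ and the bottleneck strength $\Delta Q$. If $Q_\up+\Delta Q$ exceeds the outflow $Q_{\rm out}$, a queue with flow $Q_{\rm cong}=Q_{\rm out}-\Delta Q$ grows upstream. Ref.~\cite{source} assigns to it
(1) {\em homogeneous congested traffic} (HCT), if the corresponding density is stable,
(2) the {\em ``pinch effect''}, i.e.\ oscillations developing further upstream, if it is linearly unstable but convectively stable, and
(3) oscillating or stop-and-go traffic otherwise.
The boundaries are the vertical lines $Q_{\rm cong}=Q_{c3}$ (linear stability) and $Q_{\rm cong}=Q_{\rm cv}$ (convective stability). They are supported by simulations and are proposed to be universal. Related work ends the HCT region either at $Q_{\rm cv}$, counting the pinch effect as part of it \cite{HHT,THH}, or at $Q_{c3}$ \cite{HTKS}; see also Ref.~\cite{TKH}. In each case, $Q_\up$ does not enter.

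There are reasons to expect that it should. Ref.~\cite{source} already compares the speed of perturbations with the expansion of the queue, and Lee {\em et al.} \cite{LLK} treat the upstream front of HCT as a travelling wave. Mitarai and Nakanishi \cite{MN} stress that convective stability depends on the frame of reference. The signal velocities of unstable homogeneous traffic were determined in linear theory by Ward and Wilson \cite{WW} and by Treiber and Kesting \cite{TK}.

The closest rigorous work concerns hydraulics. Faye, Rodrigues, Yang, and Zumbrun \cite{FRYZ} characterize the convective stability of shocks with unstable end states for the Saint Venant equations on the infinite line. Our threshold is the traffic counterpart of theirs. They ask how far their spectral analysis extends to other relaxation systems (on the stability of discontinuous profiles of such systems, see also Ref.~\cite{general}). For traffic, Cao {\em et al.} \cite{Cao} stabilize a shock on a fixed road section by boundary feedback.

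We treat the front, the growing queue, and the bottleneck together, without control and for fronts of arbitrary amplitude. To our knowledge, this gives the first nonlinear stability proof for HCT at an unstable density, and the first derivation of its inflow-dependent boundary. We use exponential weights \cite{Sat}, quadratic Lyapunov functionals \cite{BC}, and the relation between branch points and absolute instability \cite{SS}. The additional ingredients are a coordinate which fixes the front and an exact dissipation formula valid for the whole model class.

\subsection{Model, bottleneck, and upstream front}

Let $\rho$ be the density, $s=1/\rho$ the spacing, $v$ the velocity, and $d/dt=\partial_t+v\partial_x$. We consider
\begin{equation}\label{model}
\frac{ds}{dt}=s\,v_x,\qquad \frac{dv}{dt}=f(s,v)+c(s,v)\frac{ds}{dt}
\end{equation}
with smooth functions $f$ and $c>0$. These are the generic second-order models \cite{GSOM}, which include the Aw--Rascle--Zhang model \cite{ARZ} with relaxation. As usual, the model comes with a smooth function $w(s,v)$ satisfying
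\begin{equation}\label{w}
w_s+c\,w_v=0,\qquad \iota:=w_v>0 .
\end{equation}
Then $dw/dt=\iota f$. Shocks conserve $\rho$ and $\rho w$, so a vehicle keeps its value of $w$ when it crosses one. The fundamental diagram $v=V(s)$ is defined by $f=0$, and we assume $f_v<0$ on it.

The bottleneck is located at $x=0$ and imposes
\begin{equation}\label{ramp}
\rho v\,|_{x=0-}=K(w)-\Delta Q-\eta(t).
\end{equation}
A constant $K=Q_{\rm out}$ is the assumption underlying the phase diagram (cf.\ Ref.~\cite{GG}). A smooth function $K(w)$ allows for a self-organized outflow, as in merge models \cite{KGG}. The smooth function $\eta$ describes fluctuations.

Traffic arrives in the equilibrium $(s_\up,v_\up)$. The congested equilibrium $(s_*,v_*)$ has $s_*<s_\up$ and the flow
\[
q=Q_{\rm cong}=v_*/s_*=K(w_*)-\Delta Q,\qquad 0<q<Q_\up .
\]
A star always denotes values in this state. We put $k=V'(s_*)$ and $\tau=-1/(f_v)_*$, so that $(f_s)_*=k/\tau$. The state is linearly unstable exactly if $k>c_*$ \cite{Whi}.

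By vehicle conservation, all states in a steady upstream front lie on the chord $v=v_\up-m(s_\up-s)$, where
\begin{equation}
m=\frac{v_\up-v_*}{s_\up-s_*}=q+\frac{s_\up(Q_\up-q)}{s_\up-s_*}>q
\end{equation}
is the number of vehicles joining the queue per unit time. On the chord, (\ref{model}) reduces to
\begin{equation}\label{chord}
(c-m)\,ds/dt=-f .
\end{equation}
We will use two assumptions.

{\bf (A1) Front.} We have $c_\up<m<k$, and the chord contains a state $s_0<s_\up$ with $w=w_\up$. On the closed segment $\Lambda$ of the chord between $s_0$ and $s_*$, we have $c>m$, and $f$ has the sign of $s-s_*$.

The front then consists of an admissible (Lax) shock from $s_\up$ to $s_0$, followed by relaxation to $s_*$ along $\Lambda$.

{\bf (A2) Bottleneck.} In the congested state,
\[
(c-m)(cs\iota K'-q)^2<mq(c-q).
\]
For constant $K$, this follows from $q<m<c_*$.

\subsection{A quantitative criterion for homogeneous queues}

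The decisive quantity is the following function on $\Lambda$:
\begin{equation}\label{F}
F=(c-2m)f_s-mc\,f_v-(c_s-m\,c_v)f .
\end{equation}
In the congested state, $F_*=(c_*k+mc_*-2mk)/\tau$. Hence, $F_*>0$ means
\begin{equation}\label{crit}
\boxed{\ \frac1m+\frac1k>\frac2{c_*}\ }.
\end{equation}

Let $X(t)$ be the position of the shock. Inside the queue, we use the variables
\begin{equation}\label{vars}
y=\int_{X(t)}^x(s_\up\rho-1)\,dx',\qquad \phi=s_\up-s,\qquad M=\frac{v_\up-v}{\phi},
\end{equation}
and describe the traffic state by $U=(M,w)$. The queue occupies an interval $0\le y\le L(t)$. As shown in Sec.~\ref{coord}, the steady front is a profile $\bar U(y)=U_*+O(e^{-\kappa y})$ with
\begin{equation}\label{kappa}
\kappa=\frac{k-m}{\tau m(c_*-m)\phi_*}>0 .
\end{equation}

\begin{theorem}[Nonlinear stability]\label{T1}
Assume (A1), (A2), and $F>0$ on $\Lambda$. There are constants $\delta,\gamma,C,L_{\min}>0$ with the following property. Take smooth initial data on $[0,L_0]$, with $L_0\ge L_{\min}$, which are compatible with the boundary conditions and satisfy
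\[
I_0:=\int_0^{L_0}e^{\kappa y}\sum_{j=0}^2|\partial_y^j(U-\bar U)|^2dy\le\delta .
\]
(a) If $\eta=0$, the solution exists for all $t\ge0$, no further shock forms, $L(t)$ grows linearly, and
\begin{equation}\label{decay}
\max_{0\le y\le L(t)}|U(y,t)-\bar U(y)|\le Ce^{-\gamma t}\big(I_0+e^{-\kappa L_0}\big)^{1/2}.
\end{equation}
(b) If $|\eta|+|\eta'|+|\eta''|\le\varepsilon$, the solution exists as long as $\varepsilon^2e^{\kappa L(t)}\le\delta$. It satisfies (\ref{decay}) with the additional term $C\varepsilon e^{\kappa L(t)/2}$ on the right.
\end{theorem}

Linear stability of the congested density is not assumed, and the left-hand side of (\ref{decay}) carries no weight. Admissible data exist: if $\bar U$ is smoothly cut off to equal $U_*$ near $L_0$, then $I_0=O(e^{-\kappa L_0})$.

\begin{theorem}[Sharpness]\label{T2}
(a) Assume (A1) and $F_*<0$. Let $W$ solve the equations linearized about $\bar U$ on $y>0$, with smooth initial data supported in an interval $(0,y_1)$. Unless $W(y_1,t)$ vanishes for all $t$,
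\begin{equation}\label{growth}
\limsup_{t\to\infty}\frac1t\ln|W(y_1,t)|\ \ge\ \gamma_0:=-\frac{F_*}{c_*^2}>0 .
\end{equation}
Growing solutions exist for every $y_1>0$, and the estimate (\ref{decay}) fails for the nonlinear problem.

(b) If $c_*<m<k$, no steady front with admissible shocks leads to the congested state.
\end{theorem}

\section{Decay and Growth of Perturbations}

\subsection{The lost distance as a coordinate}\label{coord}

From (\ref{vars}) and vehicle conservation, including that at the shock, we get $y_x=\phi/s$ and $y_t=v_\up-s_\up\rho v$. Thus $dy/dt=v_\up-v=M\phi$, i.e.\ $y$ is the distance a driver has lost since joining the queue. In the coordinates $(y,t)$, the model reads
\[
\phi_t=\phi^2M_y,\qquad w_t+M\phi\,w_y=\iota f .
\]
With $a=c-M$, Eq.~(\ref{w}) gives
\begin{equation}\label{dw}
dw=\iota(dv-c\,ds)=\iota(a\,d\phi-\phi\,dM).
\end{equation}
As $a>0$ on $\Lambda$, the pair $U=(M,w)$ is a coordinate system near $\Lambda$. We obtain
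\begin{equation}\label{sys}
U_y=J(U)U_t+S(U),\quad
J=\begin{pmatrix}\frac1{a\phi}&\frac1{a\iota\phi^2}\\[1mm]0&-\frac1{M\phi}\end{pmatrix},\quad
S=\begin{pmatrix}0\\G\end{pmatrix},\quad G=\frac{\iota f}{M\phi}.
\end{equation}
At the shock $y=0$, the only condition is $w=w_\up$. Its position follows afterwards from $X'=v_\up-s_\up M(0,t)$. At the bottleneck $y=L(t)$,
\begin{equation}\label{right}
\beta(U):=v/s-K(w)+\Delta Q=-\eta,\qquad L'=v_\up-s_\up v/s .
\end{equation}
In the congested state, $L'=(m-q)\phi_*$.

The steady front is $\bar U=(m,\bar w)$ with $\bar w'=G(m,\bar w)$ and $\bar w(0)=w_\up$. Equivalently, $\phi'=f/(ma\phi)$. By (A1), it converges to $U_*$. Linearization at $U_*$ gives $G_w(U_*)=-\kappa$, so $\bar U-U_*$ and its derivatives are $O(e^{-\kappa y})$.

For a perturbation $W=(\mu,\omega)$ of $(M,w)$, we will also use
\begin{equation}\label{uz}
z=\omega/\iota,\qquad u=-(c\phi\mu+Mz)/a .
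\end{equation}
By (\ref{dw}), $u$ is the perturbation of $v$, and $(u-z)/c$ that of $s$. In the variables $(u,z)$, the matrix $J$ becomes ${\rm diag}\big(1/(a\phi),-1/(M\phi)\big)$. The characteristic speeds are, therefore, $-a\phi$ and $M\phi$.

\subsection{Decay of perturbations: proof of Theorem \ref{T1}}

Below, $C$ and $C_1$ denote positive constants independent of $t$ and $L_0$.

{\em (1) Energy and flux.} Let
\[
H_0(U)=\begin{pmatrix}b&1\\1&0\end{pmatrix},\qquad b=\frac{c\iota\phi}{M}.
\]
Both off-diagonal entries of $H_0J$ equal $1/(a\phi)$, and substitution of (\ref{uz}) shows
\begin{equation}\label{forms}
W^TH_0W=\frac{\iota\,(a^2u^2-M^2z^2)}{Mc\phi},\qquad
W^TH_0JW=\frac{\iota\,(au^2+Mz^2)}{Mc\phi^2}.
\end{equation}
Define the weights
\[
P(y)=\exp\Big(-\int_0^yG_w(\bar U)\,dy'\Big),\qquad Y(y)=P^2e^{-\kappa y}.
\]
Since $G_w(\bar U)+\kappa$ is integrable, both lie between constant positive multiples of $e^{\kappa y}$. For a small $\epsilon_1>0$, put
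\[
H=PH_0(U)-\epsilon_1Y\,{\rm diag}(0,1).
\]
Then $HJ$ is symmetric, and $W^THJW$ is comparable to $e^{\kappa y}|W|^2$. Every solution of
\begin{equation}\label{lin}
W_y=J(U)W_t+S'(\bar U)W+R
\end{equation}
satisfies
\begin{equation}\label{id}
\partial_t(W^THJW)=\partial_y(W^THW)-\mathcal D(W)-2W^THR,
\end{equation}
where $\mathcal D(W)=W^T[H_y+2HS'(\bar U)-(HJ)_t]W$.

{\em (2) Dissipation.} For $U=\bar U$, the relations $P'=-G_wP$ and $Y'+2G_wY=-\kappa Y$ give
\begin{equation}\label{D}
\mathcal D(W)=P\,(Gb_w-bG_w+2G_M)\,\mu^2+\epsilon_1Y(\kappa\omega^2-2G_M\mu\omega).
\end{equation}
To evaluate the first bracket, note that (\ref{dw}) and (\ref{w}) imply
\[
\partial_w=-\frac{\partial_s+M\partial_v}{a\iota},\qquad
\partial_M=-\frac\phi a(\partial_s+c\,\partial_v),\qquad
(\partial_s+c\,\partial_v)\iota=-c_v\iota .
\]
From $G/b=f/(c\phi^2)$ and $G=\iota f/(v_\up-v)$, we find
\begin{align*}
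Gb_w-bG_w=-b^2\partial_w\frac Gb&=\frac{\iota}{aM^2}\Big[c(f_s+Mf_v)-(c_s+Mc_v)f+\frac{2cf}\phi\Big],\\
2G_M&=-\frac{\iota}{aM^2}\Big[2M(f_s+cf_v-c_vf)+\frac{2cf}\phi\Big].
\end{align*}
At $M=m$, the sum is
\begin{equation}\label{key}
Gb_w-bG_w+2G_M=\frac{\iota F}{am^2}.
\end{equation}
This has a positive minimum on $\Lambda$. Hence, we can fix $\epsilon_1$ so small that (\ref{D}) is at least $2C_1e^{\kappa y}|W|^2$.

Now let $Z=U-\bar U$ and $W_j=\partial_t^jZ$ for $j=0,1,2$. Consider a time interval on which
\begin{equation}\label{boot}
|Z|+|Z_t|\le\alpha
\end{equation}
for a small $\alpha$. We have
\begin{equation}\label{Z}
Z_y=J(U)Z_t+S(U)-S(\bar U),
\end{equation}
so that $|Z_y|\le C\alpha$. The coefficients of $\mathcal D$ thus differ from those in (\ref{D}) by $O(\alpha e^{\kappa y})$, and $\mathcal D(W)\ge C_1e^{\kappa y}|W|^2$. Differentiation of (\ref{Z}) with respect to $t$ shows that $W_j$ solves (\ref{lin}) with
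\begin{equation}\label{R}
|R_j|\le C\alpha\sum_{i\le j}|W_i| .
\end{equation}

{\em (3) Boundary terms.} We integrate (\ref{id}) over $[0,L(t)]$. At $y=0$, each $W_j$ has $\omega_j=0$, so the contribution is $-Pb\mu_j^2\le0$. At $y=L$, the contribution is
\[
B_j=W_j^T(H+L'HJ)W_j .
\]
Put $\sigma=e^{-\kappa L}+\varepsilon$, which is small for large $L_{\min}$ and small $\delta$. At $y=L$, we have $|U-U_*|\le|W_0|+C\sigma$ and $L'=(m-q)\phi_*+O(\alpha+\sigma)$. In particular, $0<L'<M\phi$. The part of $B_j$ containing $\epsilon_1$ is $-\epsilon_1Y\omega_j^2\,[1-L'/(M\phi)]\le0$. By (\ref{forms}), the remaining part is
\begin{equation}\label{B}
\frac{P\iota}{mc\phi}\big[(c-m)(c-q)u_j^2-mq\,z_j^2\big]+O(\alpha+\sigma)P|W_j|^2 .
\end{equation}
Here and in the rest of this step, the coefficients, including those in (\ref{uz}), are taken at $U_*$.

The linearization of $\beta$ is
\[
\beta'W=\frac{c-q}{cs}(u-rz),\qquad r=\frac{cs\iota K'-q}{c-q}.
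\]
Along the boundary, the time derivative of $U$ is $(I+L'J)U_t+L'S$, where $S(U_*)=0$. In the variables $(u,z)$,
\[
I+L'J={\rm diag}\Big(\frac{c-q}{c-m},\frac qm\Big)\quad\mbox{at }U_* .
\]
We differentiate $\beta(U)=-\eta$ along the boundary $j$ times. The term of highest order is $\beta'(I+L'J)^jW_j$. All other terms, including that with $L''$ obtained from (\ref{right}), are bounded by $C(\sigma+\sum_{i<j}|W_i|)$. Consequently,
\[
u_j=\vartheta^jr\,z_j+O\Big((\alpha+\sigma)|W_j|+\sigma+\sum_{i<j}|W_i|\Big),\qquad
\vartheta=\frac{q(c-m)}{m(c-q)}\in(0,1).
\]
Assumption (A2) states that $(c-m)(c-q)r^2<mq$. The bracket in (\ref{B}) is, therefore, negative definite on each of the lines $u=\vartheta^jrz$. With Young's inequality,
\begin{equation}\label{Bj}
B_j\le e^{\kappa L}\Big(-C_1|W_j|^2+C\sum_{i<j}|W_i|^2+C\sigma^2\Big).
\end{equation}

{\em (4) Conclusion.} Let
\[
E=\sum_{j=0}^2\chi^j\int_0^{L}W_j^THJW_j\,dy .
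\]
We first choose $\chi>0$ so small that, in $\sum_j\chi^jB_j$, the negative terms of (\ref{Bj}) absorb the sums over $i<j$. We then reduce $\alpha$ until the dissipation absorbs the remainders (\ref{R}). This yields
\[
E'\le-C_1E+Ce^{-\kappa L}+C\varepsilon^2e^{\kappa L}.
\]
Since $L'\ge(m-q)\phi_*/2$, Gronwall's inequality gives, for some $\gamma>0$,
\begin{equation}\label{E}
E(t)\le Ce^{-2\gamma t}\big(E(0)+e^{-\kappa L_0}\big)+C\varepsilon^2e^{\kappa L(t)} .
\end{equation}
As $J$ is invertible, (\ref{Z}) converts derivatives in $t$ into derivatives in $y$ and vice versa. Thus $E$ is comparable to $\int_0^L e^{\kappa y}\sum_{j\le2}|\partial_y^jZ|^2dy$, and $E(0)\le CI_0$. Sobolev's inequality on intervals of unit length gives $\max(|Z|+|Z_t|)\le C\sqrt E$, uniformly in $L\ge1$. For small $\delta$ and large $L_{\min}$, the bound (\ref{boot}) holds initially with $\alpha/2$. By (\ref{E}), it continues to hold with $\alpha/2$ as long as $\varepsilon^2e^{\kappa L}\le\delta$.

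Finally, we use the classical local theory of one-dimensional quasilinear hyperbolic free boundary problems \cite{LY}. Smooth compatible data have a unique smooth solution, if the system is strictly hyperbolic, the boundaries are non-characteristic, and the boundary conditions determine the incoming characteristic variables. The solution continues as long as these properties hold uniformly and its $C^1$ norm stays bounded. In our case, $-a\phi<0<L'<M\phi$. The incoming variable is $w$ at $y=0$ and $v$ at $y=L$, where it is determined because $c>q$. Hence, (\ref{boot}) allows us to continue the solution, and (\ref{E}) proves (a) and (b). \qed

\subsection{Growth of perturbations: proof of Theorem \ref{T2}}\label{grow}

The linearized problem is (\ref{lin}) with $U=\bar U$, $R=0$, and $\omega(0,t)=0$. For $y\to\infty$, it becomes
\begin{equation}\label{const}
u_t-p_1u_y=gu-hz,\qquad z_t+p_2z_y=gu-hz,
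\end{equation}
where $p_1=(c_*-m)\phi_*$, $p_2=m\phi_*$, $g=(k-c_*)/(c_*\tau)$, and $h=k/(c_*\tau)$. One has
\begin{equation}\label{g0}
\frac{gp_2-hp_1}{p_1+p_2}=-\frac{F_*}{c_*^2}=\gamma_0 .
\end{equation}
In particular, $F_*<0$ implies $g>0$.

For $y\ge y_1$, the Laplace transform $\hat W(y,\lambda)$ solves $\hat W_y=N\hat W$ with $N=\lambda J(\bar U)+S'(\bar U)$. By (\ref{const}), the limit matrix $N_*$ has the eigenvalues
\[
\nu_\pm=\frac12\Big(\frac{\lambda-g}{p_1}-\frac{\lambda+h}{p_2}\Big)\pm\frac{p_1+p_2}{2p_1p_2}\sqrt{(\lambda-\gamma_0)^2+\Omega^2},\qquad
\Omega=\frac{2\sqrt{ghp_1p_2}}{p_1+p_2}.
\]
Its eigenvectors $e_\pm$ are given by $(u,z)=(h,\,p_1\nu_\pm-\lambda+g)$. For ${\rm Re}\,\lambda>\gamma_0$, the radicand avoids $(-\infty,0]$, so that ${\rm Re}\,\nu_-<{\rm Re}\,\nu_+$. A small circuit around $\lambda_0=\gamma_0+i\Omega$ exchanges the two eigenvalues.

We construct solutions $e^{\nu_\pm y}\Psi_\pm(y,\lambda)$ with $\Psi_\pm\to e_\pm$ from
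\[
\Psi_\pm(y)=e_\pm-\int_y^\infty e^{(N_*-\nu_\pm)(y-y')}\,[N(y')-N_*]\,\Psi_\pm(y')\,dy' .
\]
Here, $N(y')-N_*=O(e^{-\kappa y'})$. The matrix exponential is $O(e^{\kappa(y'-y)/2})$ for the lower sign if ${\rm Re}\,\lambda>\gamma_0$, and for both signs near $\lambda_0$. In these cases, the Volterra iteration converges locally uniformly in $\lambda$, and $\Psi_\pm$ depend analytically on $\lambda\ne\lambda_0$. Near $\lambda_0$, the circuit exchanges $\Psi_-$ and $\Psi_+$. For $\lambda\neq\lambda_0$, the two solutions are linearly independent, because $e_-$ and $e_+$ are.

For large real $\lambda$, we have $\nu_-<0<\nu_+$, and $\hat W$ is square integrable in $y$ by the usual energy estimate. It is, therefore, a multiple of the decaying solution:
\begin{equation}\label{det}
\det\big(\hat W(y_1,\lambda),\Psi_-(y_1,\lambda)\big)=0 .
\end{equation}
Suppose that (\ref{growth}) fails. Then $\hat W(y_1,\lambda)$ is analytic in a half plane ${\rm Re}\,\lambda>\gamma_1$ with $\gamma_1<\gamma_0$. Equation (\ref{det}) extends to ${\rm Re}\,\lambda>\gamma_0$ and from there around $\lambda_0$, so it holds for $\Psi_+$ as well. Hence $\hat W(y_1,\lambda)$ vanishes near $\lambda_0$, and thus identically. This means $W(y_1,t)\equiv0$ and proves the alternative.

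To obtain a growing solution, start with $u=0$ and a bump of height one in $\omega$, supported in $(y_1-\zeta,y_1)$. The characteristic through its peak reaches $y_1$ after a time $O(\zeta)$. Meanwhile, $W$ stays bounded, and $\omega$ changes along this characteristic by $O(\zeta)$. Thus $W(y_1,t)\not\equiv0$ for small $\zeta$.

Now fix a time $t$, and add a small multiple of this perturbation to the cut-off profile. For large $L_0$, neither the cut-off nor the bottleneck influences $y_1$ before time $t$. We let $L_0\to\infty$ and then let the amplitude tend to zero. As smooth solutions depend differentiably on their data, (\ref{decay}) would imply a bound on $|W(y_1,t)|$ independent of $t$. This contradicts (\ref{growth}) and completes (a).

For (b), note that $f=(k-m)(s-s_*)/\tau+O((s-s_*)^2)$ on the chord. If $c_*<m<k$, then $s_*$ is a repelling fixed point of (\ref{chord}), and vehicles cannot approach it continuously. They cannot reach it by an admissible shock either, since this requires $c_*\ge m$. \qed

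\section{Consequences for the Phase Diagram}

\subsection{Three thresholds in one formula}

Replacing $m$ by $k$ in (\ref{crit}) gives the linear stability condition $k<c_*$, i.e.\ the line $Q_{c3}$. For an observer at rest, (\ref{const}) holds with $p_1=(c_*-q)s_*$ and $p_2=qs_*$. The branch point criterion for convective stability, which defines $Q_{\rm cv}$, is therefore (\ref{crit}) with $m$ replaced by $q$.

Since $q<m<k$, the threshold (\ref{crit}) lies strictly between these two. It approaches $Q_{\rm cv}$ when the queue hardly grows, and $Q_{c3}$ when the front moves almost as fast as the kinematic waves.

\subsection{An exact boundary for the triangular fundamental diagram}

Theorem \ref{T1} requires $F>0$ on all of $\Lambda$, while Theorem \ref{T2} concerns $F_*$ only. We now close this gap for the model
\[
f=\frac{V(s)-v}{\tau},\qquad c=\frac{c_0}{s-\ell},\qquad V(s)=\min\Big(V_0,\frac{s-\ell}T\Big),\qquad K=Q_{\rm out}.
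\]
The corner of $V$ is smoothed concavely in a small neighborhood, and we consider equilibria outside of it. We take $V_0=30$~m/s, $T=1.5$~s, $\ell=7.5$~m, $c_0=10$~m/s, and any $\tau>0$. Only the ratios $V_0/c_0=3$ and $\ell/(c_0T)=1/2$ enter the argument. Free traffic is linearly stable, and congested traffic is linearly unstable exactly if $v_*>c_0$.

Put $\theta=mT<1$ and $\xi=m/c=m(s-\ell)/c_0$. Then $\xi_*=\theta v_*/c_0$, and $m>q$ is equivalent to
\begin{equation}\label{mq}
(1-\theta)v_*/c_0<\theta/2 .
\end{equation}
Hence $\xi_\up=3-(1-\theta)v_*/c_0$ lies between $5/2$ and $3$. On the chord, $w=v-c_0\ln(s-\ell)$ equals $c_0(\xi-\ln\xi)$ up to a constant. The state behind the shock is thus the root $\xi_0<1$ of $\xi_0e^{-\xi_0}=\xi_\up e^{-\xi_\up}$. Because $\frac16e^{-1/6}<3e^{-3}$ and $\frac52e^{-5/2}<\frac12e^{-1/2}$,
\begin{equation}\label{xi0}
1/6<\xi_0<1/2 .
\end{equation}
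Together with the concavity of $V$, this proves (A1) whenever $m<c_*$. All velocities in the front are positive, as $s>\ell$ and $m<1/T$.

Concavity also gives $V(s)-v\ge(V'(s)-m)(s-s_*)$ on the chord. Inserting this into (\ref{F}), we get
\[
\frac{\tau F}{c}\ \ge\ V'(s)\Big(2-2\xi-\frac{\xi_*}\xi\Big)+m\frac{\xi_*}\xi .
\]
The right-hand side is affine in $V'\in[0,1/T]$ and positive for $V'=0$. For $V'=1/T$, it has the sign of the concave function
\[
2\xi(1-\xi)-(1-\theta)\xi_* .
\]
It suffices to check the two ends of $\Lambda$. At $\xi=\xi_*$, positivity means $\xi_*<(1+\theta)/2$, which is (\ref{crit}). If this holds, then (\ref{mq}) and (\ref{xi0}) imply
\[
(1-\theta)\xi_*<\tfrac12\min(\theta^2,1-\theta^2)\le\tfrac14<\tfrac5{18}<2\xi_0(1-\xi_0).
\]
Therefore, $F_*>0$ implies $F>0$ on $\Lambda$. With $Q_{\max}=V_0/(\ell+TV_0)$, we conclude that the homogeneous queue is nonlinearly stable if
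\begin{equation}\label{tri}
\frac1{Q_\up}-\frac1{Q_{\max}}>2T\Big(1-\frac{v_*}{V_0}\Big)\Big(\frac{v_*}{c_0}-1\Big),\qquad
v_*=\frac{\ell\,(Q_{\rm out}-\Delta Q)}{1-T(Q_{\rm out}-\Delta Q)} .
\end{equation}
If the inequality is reversed, Theorem \ref{T2} applies, except on the curve $m=c_*$.

In vehicles per hour, $Q_{c3}=1600$, $Q_{\rm cv}\approx1697$, and $Q_{\max}\approx2057$. Consider $Q_{\rm cong}=1650$, i.e.\ the linearly unstable state $v_*=11$~m/s. The threshold (\ref{tri}) is then $Q_\up\approx1856$. The homogeneous queue is stable for $Q_\up=1800$ and unstable for $Q_\up=1900$, although the model, the bottleneck, and the congested density are identical. {\em Consequently, no critical density describes the stability boundary of the homogeneous queue in this model.}

\subsection{What the result does and does not say}

Some points deserve clarification:
(1) There is no conflict with linear instability. Perturbations do grow while they travel upstream. Under the conditions of Theorem \ref{T1}, they catch up with the front, which absorbs them.
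(2) The phase boundary refers to deterministic dynamics. Persistent noise can sustain oscillations in a long, convectively unstable queue. Theorem \ref{T1}(b) guarantees homogeneity only up to $L=\kappa^{-1}\ln(\delta/\varepsilon^2)$.
(3) We have considered small perturbations inside the queue. Large ones may lead to other states, and we do not determine the pattern which replaces HCT beyond the threshold.
(4) Cases in which $F_*>0$, but (A2) fails or $F$ is not positive on all of $\Lambda$, remain undecided. Fronts without a shock, localized clusters, and viscous, non-local, or microscopic models are not covered.

\section{Summary and Application to Inflow Control}

For generic second-order models, we have reduced the nonlinear stability of a growing homogeneous queue to explicit inequalities and shown that the threshold (\ref{crit}) cannot be improved. This extends HCT into the area that Ref.~\cite{source} assigns to the pinch effect, and replaces a vertical phase boundary by a curve.

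The dependence on the inflow suggests a use in traffic control. To dissolve a queue, $Q_\up$ must be reduced below $Q_{\rm cong}$. Under the assumptions of Theorem \ref{T1}, a smaller reduction makes the homogeneous queue stable. In the above example, an inflow of 1900 vehicles per hour must be lowered by about 45 for this purpose, and by more than 250 to dissolve the queue.

\end{document}
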